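\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\mst}{\operatorname{mst}}
\newcommand{\exc}{\operatorname{exc}}
\title{An Exact Modular Nash--Williams Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For all integers $q,k\ge1$, we characterize the graphs in which every compatible prescription of outdegrees modulo $q$ is realized by a $k$-arc-connected orientation. They are the graphs in which every partition of the vertices into $r\ge2$ parts has at least $kr+(q-1)(r-1)$ crossing edges. This was known for $q=1$ by Nash--Williams, for $q=2$ by Frank and Kir\'aly, and for $k=1$ by Jafari. It contains both sufficient conditions of Jafari's modular Nash--Williams theorem, and it can be tested in polynomial time.

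The main step converts the partition inequalities into a random spanning tree of the complete graph whose expected cut sizes lie a prescribed amount below those of the given graph. It rests on a comparison between $\ell_1$ metrics and tree metrics, proved with ear decompositions.

The method also gives exact criteria for rooted $(k,\ell)$-arc-connectivity and for symmetric bounds on the outdegrees. For every $q\ge2$, we show that the corresponding criterion is false for local connectivity requirements and for general crossing supermodular demands.
\end{abstract}

\section{Introduction}

By a theorem of Nash--Williams~\cite{NW}, a graph has a $k$-arc-connected orientation exactly when it is $2k$-edge-connected. Jafari~\cite{Jafari} recently showed that a little more connectivity allows one to prescribe all outdegrees modulo $q$ as well. His conditions are sufficient but in general not necessary. We find the necessary and sufficient condition for every $q$ and $k$.

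Let $G=(V,E)$ be a finite loopless multigraph with $n\ge2$ vertices. A \emph{shore} is a nonempty proper subset of $V$. For $S\subseteq V$, let $d_G(S)$ count the edges with exactly one end in $S$, and let $i_G(S)$ count those with both ends in $S$. A \emph{partition} $\cP$ of $V$ always has at least two parts, all nonempty, and $e_G(\cP)$ is the number of edges between different parts.

In an orientation $D$, the numbers of arcs leaving and entering $S$ are $d_D^+(S)$ and $d_D^-(S)$. We call $D$ \emph{$k$-arc-connected} if $d_D^+(S)\ge k$ for every shore $S$. A prescription $\pi:V\to\Z/q\Z$ is \emph{compatible} if $\sum_v\pi(v)\equiv|E|\pmod q$, and $D$ \emph{realizes} it if $d_D^+(v)\equiv\pi(v)\pmod q$ for all $v$.

\begin{theorem}[Exact modular Nash--Williams]\label{thm:main}
For integers $q,k\ge1$, the following are equivalent.
\begin{enumerate}
\item Every compatible prescription modulo $q$ is realized by a $k$-arc-connected orientation.
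\item Every partition $\cP$ of $V$ into $r\ge2$ parts satisfies
\begin{equation}\label{eq:main}
 e_G(\cP)\ge kr+(q-1)(r-1).
\end{equation}
\item After the deletion of any set of at most $k$ edges, $G$ still contains $q+k-1$ edge-disjoint spanning trees.
\end{enumerate}
\end{theorem}

The case $q=1$ is the theorem of Nash--Williams, the case $q=2$ is due to Frank and Kir\'aly~\cite[Theorem~4.1]{FK}, and the case $k=1$ is~\cite[Theorem~9]{Jafari}. The new cases are all pairs with $q\ge3$ and $k\ge2$. The main theorem of~\cite{Jafari} derives (1) either from $(2q+2k-2)$-edge-connectivity or from $q+2k-1$ edge-disjoint spanning trees, and each of these implies~\eqref{eq:main}. Section~\ref{sec:comparison} gives graphs that satisfy~\eqref{eq:main} and on which the cut estimate of~\cite{Jafari} guarantees only about $k/2$ arcs in each direction.

\paragraph{Rooted connectivity and degree bounds.}
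Suppose that we ask for $k$ arc-disjoint paths from a root to each other vertex and $\ell\le k$ such paths back. Theorem~\ref{thm:rooted} shows that this is possible under every compatible prescription exactly when, with no prescription, it is possible with $k+q-1$ in place of $k$. This gives a polynomial-time test for the conditions of Theorem~\ref{thm:main}. Corollary~\ref{cor:degree-exact} is an exact criterion in which each vertex also has its own lower bound on both indegree and outdegree. It implies that in a $(2q+2k-2)$-edge-connected graph the realization can be chosen with $|d_D^+(v)-d_G(v)/2|<q$ at every vertex. Hasanvand~\cite{Hasanvand} obtained this degree bound, without directed connectivity, for $(3q-3)$-edge-connected graphs.

\paragraph{Where the criterion ends.}
At $q=1$ there are two classical extensions of the uniform theorem: Nash--Williams's strong theorem on local connectivities~\cite{NW} and Frank's theorem on crossing supermodular demands~\cite{Frank80}. Each suggests a partition criterion modulo $q$. Section~\ref{sec:limits} disproves both for every $q\ge2$, and notes that Theorem~\ref{thm:main} is false for $k=0$. We do not obtain an efficient algorithm for constructing the orientation; that question from~\cite{Jafari} remains open.

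\paragraph{Why one random tree suffices.}
Take any probability distribution on spanning trees. The approximation method of~\cite{ABD,Jafari} meets a prescription modulo $q$ while keeping the imbalance of each cut at most $q$ times the expected number of tree edges in that cut. In~\cite{Jafari} the trees come from a packing in $G$, so each cut loses a fixed proportion of its edges. We need each cut to keep a fixed number of them, and trees of $G$ cannot always achieve this. We therefore allow trees of the complete graph on $V$. By duality, a suitable distribution exists if a certain inequality holds for all nonnegative weightings of the cuts. For pairwise noncrossing cuts, the inequality follows from the partition condition. Ordinary uncrossing does not reduce the general case to this one, because it can shorten a minimum spanning tree. Instead we take a heaviest noncrossing weighting whose metric lies below the given one, and compare the two weightings along an ear decomposition.

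\paragraph{Relation to earlier work.}
Lemma~\ref{lem:approx} is not new, and the passage from it to an orientation follows~\cite{Jafari}. The ear decompositions adapt the classical ones behind Robbins's theorem~\cite{Robbins}. Lemma~\ref{lem:moats} is a moat-growing argument of the kind familiar from~\cite{GW}. The new ingredients are Lemmas~\ref{lem:ear}--\ref{lem:minorant} and Theorem~\ref{thm:fractional}. Frank and Kir\'aly treated $q=2$ through a constructive characterization of digraphs, later generalized by Kov\'acs and V\'egh~\cite{KV}. Our proof uses no such characterization.

\section{The approximation lemma}\label{sec:approx}

For $x\in\R^V$ put $x(S)=\sum_{v\in S}x_v$. Let $e_v$ be the coordinate vectors and $\one$ the all-ones vector. Let $K_V$ be the complete graph on $V$, and let $\chi_T$ be the incidence vector of a spanning tree $T$ of $K_V$. A \emph{fractional tree} is a convex combination $p$ of the vectors $\chi_T$. We write $d_p(S)$ for the sum of $p$ over the pairs with exactly one end in $S$.

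The next lemma comes from the method of Alon, Buci\'c and Davies~\cite{ABD}. Its form for graphs is due to Jafari~\cite[Appendix~B]{Jafari}, and Naserasr~\cite[Section~3]{Naserasr} states it for arbitrary distributions on trees. We recall the proof. The weights in it are the maximum-entropy weights used in~\cite{AGMOS}.

\begin{lemma}[Approximation]\label{lem:approx}
Let $p$ be a fractional tree, and let $b\in\R^V$ satisfy $b(V)=0$. There is $x\in b+\Z^V$ with $x(V)=0$ and $|x(S)|\le d_p(S)/2$ for every shore $S$.
\end{lemma}

\begin{proof}
We may assume that every spanning tree has a positive coefficient in $p$. Indeed, any fractional tree is a limit of such vectors. The corresponding solutions $x$ lie in a bounded part of $b+\Z^V$, so one of them occurs infinitely often.

For a real vector $t$ indexed by the edges of $K_V$, put
\[
 \Phi(t)=\log\sum_T\exp\bigl(t\cdot(\chi_T-p)\bigr).
\]
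This depends only on the projection of $t$ to the span $\Lambda$ of the vectors $\chi_T-p$. For nonzero $t\in\Lambda$, the numbers $t\cdot(\chi_T-p)$ are not all zero, and a positive combination of them vanishes. Their maximum is therefore positive, and by compactness it is at least a fixed positive multiple of $\|t\|$. Hence $\Phi$ has a minimizer $t$. Put $c_e=\exp(t_e)$. The vanishing of the gradient says that a tree drawn with probability proportional to $\prod_{e\in T}c_e$ contains each edge $e$ with probability $p_e$.

For each edge $e=uv$ of $K_V$, fix an order of its ends and put $\beta_e=e_u-e_v$. The Laplacian $L=\sum_ec_e\beta_e\beta_e^{\mathsf T}$ is positive definite on the hyperplane $x(V)=0$. Let $L^{-1}$ be its inverse there. Kirchhoff's formula~\cite[Chapter~4]{LP} gives $p_e=c_e\beta_e^{\mathsf T}L^{-1}\beta_e$.

Choose $x\in b+\Z^V$ with $x(V)=0$ to minimize $x^{\mathsf T}L^{-1}x$. Comparison with $x\pm\beta_e$ gives $2|\beta_e^{\mathsf T}L^{-1}x|\le\beta_e^{\mathsf T}L^{-1}\beta_e$. The numbers $f_e=c_e\beta_e^{\mathsf T}L^{-1}x$ thus satisfy $|f_e|\le p_e/2$ and $\sum_ef_e\beta_e=x$. Sum the last identity over $S$.
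\end{proof}

\section{Bonds and ears}\label{sec:ears}

A \emph{split} is a pair $\sigma=\{S,V\setminus S\}$ of complementary shores. It \emph{divides} a set $U$ if both shores meet $U$. Two splits \emph{cross} if each shore of one meets each shore of the other. A family of splits is \emph{cross-free} if no two members cross. In a cross-free family, the shores that avoid a given vertex are \emph{laminar}: any two are disjoint or nested.

Let $H$ be a graph on $V$. A split is a \emph{bond} of $H$ if both shores induce connected subgraphs. A walk \emph{traverses} a split each time it steps from one shore to the other.

\begin{lemma}[Ears]\label{lem:ear}
Let $H$ be a connected graph on $V$, let $\cL$ be a cross-free family of bonds of $H$, and let $\varnothing\ne U\subsetneq V$. There is a walk in $H$, with both ends in $U$ and some vertex outside $U$, that traverses
\begin{enumerate}
\item each member of $\cL$ that divides $U$ at most once, and
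\item each other member of $\cL$ at most twice.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cL_1$ consist of the members that divide $U$. For $x\in V$, let $\cF_x$ consist of $V$ and of those shores of members of $\cL_1$ that avoid $x$. This family is laminar. Each of its sets is connected in $H$ and meets $U$.

\emph{Walks that never step out.} We claim that from every vertex $v$ there is a walk to $U$ that never steps out of a set of $\cF_x$. Use induction on the size of the smallest set $X\in\cF_x$ containing $v$. Follow a path in $H[X]$ from $v$ to $U$, stopping early if it meets a smaller set of $\cF_x$ inside $X$. Each step taken starts at a vertex whose smallest set is $X$ and ends in $X$, so it steps out of no set. If we stopped early, continue by induction. This proves the claim. Such a walk traverses each member of $\cL_1$ at most once.

\emph{The first condition.} Fix $v\notin U$. Apply the claim with $x=v$ to obtain a walk $P_1$ from $v$ to some $a\in U$. Apply it with $x=a$ to obtain a walk $P_2$ from $v$ to some $b\in U$. Suppose that $P_1$ traverses $\sigma\in\cL_1$. It does so exactly once, so the shore of $\sigma$ containing $v$ avoids $a$. That shore belongs to $\cF_a$, and $P_2$ stays inside it. Hence the walk $W$ formed by the reverse of $P_1$ followed by $P_2$ satisfies (1).

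\emph{The second condition.} Each member of $\cL\setminus\cL_1$ has one shore disjoint from $U$. These shores are laminar. Process them in nonincreasing order of size. If the current walk visits the current shore $Z$, replace the segment between its first and last visits by a path in $H[Z]$. The ends of the walk do not change, and the walk still has a vertex outside $U$. It now traverses $\{Z,V\setminus Z\}$ exactly twice.

This replacement adds no traversal of a split that does not divide $Z$. A shore processed earlier contains $Z$ or is disjoint from $Z$, so its split does not divide $Z$. Both shores of a member of $\cL_1$ meet $V\setminus Z$, so such a member cannot divide $Z$ without crossing $\{Z,V\setminus Z\}$. The final walk therefore satisfies (1) and (2).
\end{proof}

A \emph{weighting} $y$ assigns a number $y_\sigma\ge0$ to each split. It is \emph{cross-free} if its support is. Define
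\[
 \rho_y(u,v)=\sum_{\sigma\text{ divides }\{u,v\}}y_\sigma,
 \qquad
 N_y(U)=\sum_{\sigma\text{ does not divide }U}y_\sigma .
\]
The functions $\rho_y$ are the $\ell_1$ pseudometrics on $V$. If $U$ is a single vertex, then $N_y(U)$ is the total weight of $y$.

\begin{lemma}[Comparison]\label{lem:compare}
Let $y$ and $\mu$ be weightings with $\mu$ cross-free and $\rho_\mu\le\rho_y$. Let $H$ be the graph of pairs $uv$ with $\rho_\mu(u,v)=\rho_y(u,v)$. Suppose that $H$ is connected and that every split in the support of $\mu$ is a bond of $H$. Then $N_y(U)\le N_\mu(U)$ for every nonempty $U\subseteq V$.
\end{lemma}

\begin{proof}
We use downward induction on $|U|$. Both sides are zero for $U=V$. For $U\ne V$, apply Lemma~\ref{lem:ear} to the support of $\mu$. Let $W$ be the resulting walk, let $a,b$ be its ends, and let $U'$ be the union of $U$ with the vertex set of $W$.

Let $\exc(\sigma)$ be the number of times $W$ traverses $\sigma$, reduced by one if $\sigma$ divides $\{a,b\}$. This is a nonnegative even integer. Call $\sigma$ \emph{new} if it divides $U'$ but not $U$. Every new split has $\exc(\sigma)\ge2$. On the support of $\mu$, Lemma~\ref{lem:ear} shows that $\exc(\sigma)$ equals two for new splits and zero for all others.

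Write $\rho(W)$ for the length of $W$ under $\rho$. Since $W$ lies in $H$, we have $\rho_y(W)=\rho_\mu(W)$. Therefore
\begin{align*}
 2\bigl(N_y(U)-N_y(U')\bigr)
 &\le\sum_\sigma y_\sigma\exc(\sigma)=\rho_y(W)-\rho_y(a,b)\\
 &\le\rho_\mu(W)-\rho_\mu(a,b)=\sum_\sigma\mu_\sigma\exc(\sigma)
 =2\bigl(N_\mu(U)-N_\mu(U')\bigr).
\end{align*}
As $U'$ is larger than $U$, induction gives $N_y(U')\le N_\mu(U')$, and the result follows.
\end{proof}

\section{Fractional trees and the partition inequalities}\label{sec:trees}

For a pseudometric $\rho$ on $V$, let $\mst(\rho)$ be the least length of a spanning tree of $K_V$. For $\theta\ge0$, let $\mathcal C_\theta(\rho)$ be the set of vertex sets of the components of the graph $\{uv:\rho(u,v)\le\theta\}$. Kruskal's algorithm gives
\begin{equation}\label{eq:kruskal}
 \mst(\rho)=\int_0^\infty\bigl(|\mathcal C_\theta(\rho)|-1\bigr)\,d\theta .
\end{equation}

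The following lemma takes the place of uncrossing.

\begin{lemma}[Cross-free minorant]\label{lem:minorant}
For every weighting $y$ there is a cross-free weighting $\mu$ such that
\[
 \rho_\mu\le\rho_y,\qquad \mst(\rho_\mu)=\mst(\rho_y),\qquad
 N_\mu(U)\ge N_y(U)\quad(\varnothing\ne U\subseteq V).
\]
\end{lemma}

\begin{proof}
\emph{A starting point.} Write $\mathcal C_\theta=\mathcal C_\theta(\rho_y)$, and define
\[
 \nu_\sigma=\frac12\int_0^\infty
 \bigl|\{\text{shores of }\sigma\text{ that belong to }\mathcal C_\theta\}\bigr|\,d\theta .
\]
The members of all the $\mathcal C_\theta$ form a laminar family, so $\nu$ is cross-free. The distance $\rho_\nu(u,v)$ is the measure of the set of $\theta$ for which $u$ and $v$ lie in different members of $\mathcal C_\theta$. Hence $\rho_\nu\le\rho_y$. Every spanning tree has at least $|\mathcal C_\theta|-1$ edges between different members, so~\eqref{eq:kruskal} gives $\mst(\rho_\nu)\ge\mst(\rho_y)$.

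The cross-free weightings $\mu$ with $\rho_\nu\le\rho_\mu\le\rho_y$ form a nonempty finite union of polytopes. Choose one of maximum total weight. It has the first two required properties. For the third, it is enough to check the hypotheses of Lemma~\ref{lem:compare}.

\emph{Connected shores.} Let $H$ be the graph of that lemma, and let $\mathcal S$ consist of $V$ and all shores of splits in the support of $\mu$. Suppose that some $X\in\mathcal S$ is disconnected in $H$, and choose $X$ minimal under inclusion. Write $X=A\cup B$, where $A$ and $B$ are disjoint, nonempty, and joined by no edge of $H$.

Every split in the support of $\mu$ has a shore $Y$ that is disjoint from $X$ or properly contained in $X$. In the second case $Y$ is connected, by minimality, and so lies in $A$ or in $B$. Thus the splits $\{A,V\setminus A\}$ and $\{B,V\setminus B\}$ cross no split in the support. They also do not cross each other.

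Add $\varepsilon>0$ to the weight of each of these two splits; if $X=V$ they coincide, and we add $2\varepsilon$. If $X\ne V$, also subtract $\varepsilon$ from the weight of $\{X,V\setminus X\}$. Distances between $A$ and $B$ grow by $2\varepsilon$, and no other distance changes. No pair between $A$ and $B$ is an edge of $H$, so for small $\varepsilon$ we still have a cross-free weighting with $\rho_\nu\le\rho_\mu\le\rho_y$. Its total weight is larger, a contradiction.
\end{proof}

We identify functions on splits with functions on shores that are invariant under complementation.

\begin{lemma}[Cross-free weightings]\label{lem:moats}
Let $w$ be a real function on splits with $\sum_{X\in\cP}w(X)\ge2(|\cP|-1)$ for every partition $\cP$. Then every cross-free weighting $\mu$ satisfies
\[
 \sum_\sigma\mu_\sigma w(\sigma)\ge\mst(\rho_\mu).
\]
\end{lemma}

\begin{proof}
Assume $\mu\ne0$. We use the standard tree representation of a cross-free family~\cite{Buneman}. There are a tree $\cT$ and a map $\phi$ from $V$ to its nodes such that the edges of $\cT$ correspond bijectively to the splits in the support of $\mu$. The shores of a split are the preimages of the two sides of its edge. In particular, every leaf lies in $\phi(V)$. Regard the edge of $\sigma$ as a segment of length $\mu_\sigma$. Then $\rho_\mu(u,v)$ is the distance between $\phi(u)$ and $\phi(v)$.

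For a point $\xi$ of $\cT$, let $F(\xi)$ be its distance from $\phi(V)$. On each edge, $F$ is piecewise linear with slopes $\pm1$. Fix $\theta>0$ that is not the value of $F$ at a node or at a local maximum; only finitely many values are excluded. Removing the finite set $F^{-1}(\theta)$ cuts $\cT$ into \emph{low} pieces, where $F<\theta$, and \emph{high} pieces, where $F>\theta$. Each $\xi\in F^{-1}(\theta)$ borders one piece of each kind. It lies inside one edge, whose split we call $\sigma_\xi$.

A high piece $C$ contains no point of $\phi(V)$, and hence no leaf. It therefore has $r_C\ge2$ boundary points. The branches of $\cT$ beyond these points induce a partition of $V$ into $r_C$ parts, and the part beyond $\xi$ is a shore of $\sigma_\xi$. Summing the hypothesis over the high pieces gives
\[
 \sum_{\xi\in F^{-1}(\theta)}w(\sigma_\xi)\ge2\sum_C(r_C-1).
\]
The pieces are the nodes of a tree with $\sum_Cr_C$ edges, so there are $1+\sum_C(r_C-1)$ low pieces. Their closures are the components of the union of the closed balls of radius $\theta$ about $\phi(V)$. Two such balls meet exactly when their centres are at distance at most $2\theta$. Thus there are $|\mathcal C_{2\theta}(\rho_\mu)|$ low pieces, and
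\[
 \sum_{\xi\in F^{-1}(\theta)}w(\sigma_\xi)\ge2\bigl(|\mathcal C_{2\theta}(\rho_\mu)|-1\bigr).
\]
Integrate over $\theta>0$. Since the slopes of $F$ are $\pm1$, the left side gives $\sum_\sigma\mu_\sigma w(\sigma)$. The right side gives $\mst(\rho_\mu)$ by~\eqref{eq:kruskal}.
\end{proof}

Call a function $\kappa$ on splits \emph{admissible} if there are numbers $\alpha_U\ge0$, indexed by the nonempty sets $U\subseteq V$, with
\[
 \kappa(\sigma)=\sum_{U\text{ not divided by }\sigma}\alpha_U .
\]
Nonnegative constants are admissible, since no split divides a singleton. Theorem~\ref{thm:main} needs only this case.

\begin{theorem}[Fractional form]\label{thm:fractional}
Let $\kappa$ be admissible and let $t>0$ be real. There is a fractional tree $p$ with
\begin{equation}\label{eq:below}
 t\,d_p(S)\le d_G(S)-2\kappa(S)\qquad\text{for every shore }S
\end{equation}
if and only if every partition $\cP$ satisfies
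\begin{equation}\label{eq:real-partition}
 e_G(\cP)\ge\sum_{X\in\cP}\kappa(X)+t(|\cP|-1).
\end{equation}
\end{theorem}

\begin{proof}
Every fractional tree has $\sum_{X\in\cP}d_p(X)\ge2(|\cP|-1)$. Summing~\eqref{eq:below} over the parts therefore gives~\eqref{eq:real-partition}.

Conversely, assume~\eqref{eq:real-partition} and put $w=(d_G-2\kappa)/t$. This function satisfies the hypothesis of Lemma~\ref{lem:moats}. Suppose that no fractional tree has $d_p\le w$. Separate $w$ from the polyhedron of all vectors that dominate some $d_p$. This gives a weighting $y$ with
\begin{equation}\label{eq:separation}
 \sum_\sigma y_\sigma w(\sigma)<\min_T\sum_\sigma y_\sigma d_{\chi_T}(\sigma)=\mst(\rho_y).
\end{equation}
Take $\mu$ from Lemma~\ref{lem:minorant}. Then
\begin{align*}
 t\sum_\sigma y_\sigma w(\sigma)
 &=\sum_{uv\in E}\rho_y(u,v)-2\sum_U\alpha_UN_y(U)\\
 &\ge\sum_{uv\in E}\rho_\mu(u,v)-2\sum_U\alpha_UN_\mu(U)
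 =t\sum_\sigma\mu_\sigma w(\sigma).
\end{align*}
By Lemma~\ref{lem:moats}, the last sum is at least $\mst(\rho_\mu)=\mst(\rho_y)$. This contradicts~\eqref{eq:separation}.
\end{proof}

\paragraph{Why the complete graph is needed.}
Take $G=K_{2,3}$ and $\kappa=t=2/3$. Partitions into $2,3,4,5$ parts have at least $2,4,5,6$ crossing edges, so~\eqref{eq:real-partition} holds. Inequality~\eqref{eq:below} requires $d_p(v)\le1$ at each of the three vertices of degree two. In every spanning tree of $G$, the degrees of these vertices sum to four. Hence $p$ must use a pair that is not an edge of $G$.

\section{From a fractional tree to an orientation}\label{sec:orientation}

A \emph{demand} is a function $h$ from shores to nonnegative integers. An orientation $D$ \emph{covers} $h$ if $d_D^+(S)\ge h(S)$ for every shore $S$. Every orientation satisfies
\begin{equation}\label{eq:outdegree}
 d_D^+(S)=\sum_{v\in S}d_D^+(v)-i_G(S).
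\end{equation}
We use Hakimi's theorem~\cite{Hakimi}: a vector $g\in\Z^V$ with $g(V)=|E|$ is the outdegree vector of an orientation if and only if $g(S)\ge i_G(S)$ for all $S\subseteq V$.

We begin with the necessary conditions, which hold for any demand.

\begin{lemma}[Necessity]\label{lem:necessity}
Suppose that every compatible prescription modulo $q$ has a realization covering $h$. Then every partition $\cP$ into $r$ parts satisfies
\begin{equation}\label{eq:necessary}
 e_G(\cP)\ge\max\Bigl\{\sum_{X\in\cP}h(X),\ \sum_{X\in\cP}h(V\setminus X)\Bigr\}+(q-1)(r-1).
\end{equation}
\end{lemma}

\begin{proof}
Let the parts be $X_1,\ldots,X_r$. By~\eqref{eq:outdegree}, we can choose $\pi$ outside $X_r$ so that every realization has $d_D^+(X_j)\equiv h(X_j)-1\pmod q$ for $j<r$. Choose $\pi$ on $X_r$ to make it compatible. A realization covering $h$ then has $d_D^+(X_j)\ge h(X_j)+q-1$ for $j<r$, and $d_D^+(X_r)\ge h(X_r)$. These $r$ cut counts sum to $e_G(\cP)$, which proves the first bound. For the second, use $d_D^-(X_j)=d_G(X_j)-d_D^+(X_j)$ in the same way, noting that $d_D^-(X_j)\ge h(V\setminus X_j)$.
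\end{proof}

\begin{lemma}[Realization]\label{lem:realize}
Let $h$ be a demand, let $p$ be a fractional tree, and let $a\in\R^V$ satisfy $a(V)=0$. Suppose that
\[
 \tfrac12d_G(S)-\tfrac q2d_p(S)+a(S)>h(S)-1\qquad\text{for every shore }S.
\]
Then every compatible prescription modulo $q$ has a realization covering $h$.
\end{lemma}

\begin{proof}
By compatibility, $\pi$ lifts to a vector $g^0\in\Z^V$ with $g^0(V)=|E|$. Define $b_v=(g^0_v-d_G(v)/2-a_v)/q$, so that $b(V)=0$. Take $x$ from Lemma~\ref{lem:approx} and put
\[
 g_v=\tfrac12d_G(v)+a_v+qx_v=g^0_v+q(x_v-b_v).
\]
Then $g$ is an integer lift of $\pi$ with $g(V)=|E|$. For every shore $S$,
\[
 g(S)-i_G(S)=\tfrac12d_G(S)+a(S)+qx(S)>h(S)-1.
\]
The left side is an integer, so it is at least $h(S)\ge0$. Hakimi's theorem gives an orientation with outdegree vector $g$, and this orientation covers $h$ by~\eqref{eq:outdegree}.
\end{proof}

\begin{theorem}[Admissible demands]\label{thm:demands}
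Let $q\ge1$ be an integer, and let $h$ be a demand such that $h-1$ is admissible. Every compatible prescription modulo $q$ has a realization covering $h$ if and only if every partition $\cP$ satisfies
\begin{equation}\label{eq:demand-partition}
 e_G(\cP)\ge\sum_{X\in\cP}h(X)+(q-1)(|\cP|-1).
\end{equation}
\end{theorem}

\begin{proof}
Necessity is Lemma~\ref{lem:necessity}. For sufficiency, put $\kappa=h-1+1/n$, which is admissible. A partition has $r\le n$ parts, so
\[
 \sum_{X\in\cP}\kappa(X)+q(r-1)\le\sum_{X\in\cP}h(X)+(q-1)(r-1)\le e_G(\cP).
\]
Theorem~\ref{thm:fractional} with $t=q$ gives a fractional tree $p$ with $\frac12d_G-\frac q2d_p\ge\kappa>h-1$. Apply Lemma~\ref{lem:realize} with $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The equivalence of (1) and (2) is Theorem~\ref{thm:demands} for the constant demand $k$.

The Nash--Williams--Tutte theorem~\cite{NWtrees,Tutte} says that a graph has $K$ edge-disjoint spanning trees if and only if every partition into $r$ parts has at least $K(r-1)$ crossing edges. Take $K=q+k-1$. The right side of~\eqref{eq:main} equals $K(r-1)+k$, so (2) implies (3). Conversely, given a partition $\cP$, delete $\min\{k,e_G(\cP)\}$ of its crossing edges. By (3), at least $K(r-1)>0$ crossing edges remain, which gives~\eqref{eq:main}.
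\end{proof}

\section{Rooted connectivity}\label{sec:rooted}

Fix a root $s\in V$. An orientation is \emph{$(k,\ell)$-arc-connected} if it covers the demand that equals $k$ on shores containing $s$ and $\ell$ on the other shores. By Menger's theorem, this means that each other vertex has $k$ arc-disjoint paths from $s$ and $\ell$ arc-disjoint paths to $s$.

\begin{theorem}[Rooted form]\label{thm:rooted}
For integers $q,k\ge1$ and $0\le\ell\le k$, the following are equivalent.
\begin{enumerate}
\item Every compatible prescription modulo $q$ has a $(k,\ell)$-arc-connected realization.
\item $e_G(\cP)\ge(k+q-1)(|\cP|-1)+\ell$ for every partition $\cP$.
\item $G$ has a $(k+q-1,\ell)$-arc-connected orientation.
\end{enumerate}
\end{theorem}

\begin{proof}
The second bound in~\eqref{eq:necessary} shows that (1) implies (2). For $\ell=k$, the converse is part of Theorem~\ref{thm:main}.

Assume (2) with $\ell<k$, and put $j=k-1-\ell\ge0$. The right side of (2) equals $\ell|\cP|+(q+j)(|\cP|-1)$. Theorem~\ref{thm:fractional} therefore gives a fractional tree $p$ with $(q+j)d_p\le d_G-2\ell$. Regard $p$ as the mean of a random spanning tree, and direct that tree away from $s$. Let $a^0_v$ be half the expected difference between the outdegree and the indegree of $v$. Then $a^0(V)=0$, and $\frac12d_p(S)+a^0(S)$ is the expected number of tree arcs leaving $S$. This is at least $[s\in S]$, where the bracket is $1$ if $s\in S$ and $0$ otherwise.

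Put $a=ja^0+e_s-\one/n$. For every shore $S$,
\begin{align*}
 \tfrac12d_G(S)-\tfrac q2d_p(S)+a(S)
 &\ge\ell+j\bigl(\tfrac12d_p(S)+a^0(S)\bigr)+[s\in S]-|S|/n\\
 &>\ell+(k-\ell)[s\in S]-1.
\end{align*}
Lemma~\ref{lem:realize} gives (1).

Finally, apply the equivalence of (1) and (2) with modulus one and with $k+q-1$ in place of $k$. This shows that (2) and (3) are equivalent.
\end{proof}

The equivalence of (2) and (3) is due to Frank~\cite{Frank80}. For $q=2$ and $\ell=0$, Frank, Jord\'an and Szigeti~\cite{FJS} characterized even the individual prescriptions that can be realized.

\paragraph{Recognition.}
Condition (3) is a feasibility problem for submodular flows and can be decided in polynomial time~\cite{FrankBook}. Hence so can condition (1), and in particular the conditions of Theorem~\ref{thm:main}.

\section{Bounded outdegrees}\label{sec:degrees}

\begin{corollary}\label{cor:degree-exact}
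Let $n\ge3$, let $q,k\ge1$ be integers, and let $f:V\to\Z$ satisfy $f\ge k$. Put $h(\{v\})=h(V\setminus\{v\})=f(v)$ for each vertex $v$, and put $h(S)=k$ for all other shores. Every compatible prescription modulo $q$ has a $k$-arc-connected realization with
\[
 f(v)\le d_D^+(v)\le d_G(v)-f(v)\qquad(v\in V)
\]
if and only if~\eqref{eq:demand-partition} holds for every partition.
\end{corollary}

\begin{proof}
The orientations described are those that cover $h$. The only split that does not divide $V\setminus\{v\}$ is $\{\{v\},V\setminus\{v\}\}$. Thus $h-1$ is admissible: give each set $V\setminus\{v\}$ the coefficient $f(v)-k$, and give one singleton the coefficient $k-1$. Apply Theorem~\ref{thm:demands}.
\end{proof}

\begin{corollary}\label{cor:smooth}
If $G$ is $(2q+2k-2)$-edge-connected, then every compatible prescription modulo $q$ has a $k$-arc-connected realization with $|d_D^+(v)-d_G(v)/2|<q$ for all $v$.
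\end{corollary}

\begin{proof}
For $n=2$, give one vertex an outdegree of the correct residue at distance less than $q$ from $|E|/2$. Both outdegrees then exceed $|E|/2-q\ge k-1$.

For $n\ge3$, use Corollary~\ref{cor:degree-exact} with $f(v)=\lfloor d_G(v)/2\rfloor-q+1\ge k$. Every shore has $d_G(S)\ge2(h(S)+q-1)$, and summing over the parts of a partition gives~\eqref{eq:demand-partition}. The degree bound follows from $f(v)>d_G(v)/2-q$.
\end{proof}

With $k=1$, this lowers the edge-connectivity $3q-3$ in Hasanvand's theorem~\cite{Hasanvand} to $2q$ for $q\ge4$.

\section{Comparison with the earlier hypotheses}\label{sec:comparison}

Put $K=q+k-1$, so that~\eqref{eq:main} reads
\[
 e_G(\cP)\ge K(r-1)+k=Kr-(q-1).
\]
If $G$ has $K+k$ edge-disjoint spanning trees, then $e_G(\cP)\ge(K+k)(r-1)\ge K(r-1)+k$. If $G$ is $2K$-edge-connected, then $e_G(\cP)\ge Kr$. This recovers both parts of~\cite[Theorem~1]{Jafari}. It also shows that the second graph keeps property (1) of Theorem~\ref{thm:main} after any $q-1$ edges are deleted.

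\paragraph{Graphs with the fewest edges.}
The partition into singletons shows that property (1) needs at least $K(n-1)+k$ edges. This number is attained for every $n$. Take a path, replace each edge by $K$ parallel edges, and join its ends by $k$ more edges. A partition into $r$ parts cuts at least $r$ of the $n$ bundles, so~\eqref{eq:main} holds.

This graph has edge-connectivity $q+2k-1$ and fractional spanning-tree packing number $\tau_f=K+k/(n-1)$. The strongest cut estimate of~\cite[Theorem~6]{Jafari} is $d_D^\pm(S)\ge\lceil\frac12d_G(S)(1-q/\tau_f)\rceil$. On a minimum cut, as $n\to\infty$, the quantity inside the ceiling tends to
\[
 (k-1)\,\frac{q+2k-1}{2q+2k-2}.
\]
This is less than $k-1$ whenever $q,k\ge2$, and it tends to $(k-1)/2$ as $q$ grows. Theorem~\ref{thm:main} gives $k$.

\paragraph{Few small cuts.}
The case $q=3$, $k=1$ of the next statement is~\cite[Theorem~10]{Jafari}.

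\begin{corollary}
Let $q\ge2$ and $k\ge1$. Suppose that $G$ is $(2q+2k-3)$-edge-connected and has at most $2q-1$ cuts of size $2q+2k-3$. Then every compatible prescription modulo $q$ has a $k$-arc-connected realization.
\end{corollary}

\begin{proof}
For $r=2$ we have $e_G(\cP)\ge2K-1\ge2K-(q-1)$. For $r\ge3$, the parts define $r$ different cuts, so $2e_G(\cP)\ge2Kr-(2q-1)$. By integrality, $e_G(\cP)\ge Kr-(q-1)$.
\end{proof}

\section{Limits of the criterion}\label{sec:limits}

Theorem~\ref{thm:main} fails for $k=0$. The graph $K_4$ has two edge-disjoint spanning trees, so it satisfies~\eqref{eq:main} with $q=3$ and $k=0$. A realization of the zero prescription would have two vertices of outdegree three, and this is impossible because they are adjacent.

We next consider other positive demands. A demand is \emph{crossing supermodular} if
\[
 h(A)+h(B)\le h(A\cap B)+h(A\cup B)
\]
whenever the splits of $A$ and $B$ cross. It is a \emph{local requirement} if $h(S)=\max\{R(u,v):u\in S,\ v\notin S\}$ for a symmetric function $R$. For $q=1$, the necessary condition~\eqref{eq:necessary} is sufficient in both classes, by the theorems of Frank~\cite{Frank80} and Nash--Williams~\cite{NW} respectively. Neither statement survives for any larger modulus.

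\begin{proposition}\label{prop:counter}
Let $q\ge2$. In each of these two classes there is a demand $h\ge1$, on a graph with four vertices, such that~\eqref{eq:necessary} holds for every partition but some compatible prescription has no realization covering $h$.
\end{proposition}

\begin{proof}
Start with a cycle on the vertices $u,a,w,b$, in that order.
\begin{itemize}
\item[(i)] Give all four edges multiplicity $q$. Put $h(\{u\})=h(\{u,a,b\})=q$, and put $h=1$ on the other shores. A shore of size one or three crosses nothing, so $h$ is crossing supermodular.
\item[(ii)] Give $ua$ and $aw$ multiplicity $2q-1$, and give $ub$ and $bw$ multiplicity $q$. Put $h(S)=q$ if $S$ contains exactly one of $u,w$, and put $h(S)=1$ otherwise. This is a local requirement.
\end{itemize}
A partition into $r$ parts cuts at least $r$ of the four bundles, so $e_G(\cP)\ge qr$. In (i), each sum in~\eqref{eq:necessary} has at most one term equal to $q$, so the right side is at most $qr$. In (ii), the right side is $qr-q+1$ if $u$ and $w$ lie in the same part. Otherwise it is $qr+q-1$, and one of the two larger bundles is cut, so $e_G(\cP)\ge qr+q-1$. Thus~\eqref{eq:necessary} always holds.

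Using~\eqref{eq:outdegree}, choose $\pi(u),\pi(a),\pi(b)$ so that every realization has
\[
 d_D^+(u)\equiv-1,\qquad d_D^+(\{u,a\})\equiv d_D^+(\{u,b\})\equiv0\pmod q,
\]
and choose $\pi(w)$ for compatibility. Suppose that a realization covers $h$. In both examples, the demands on these three shores and their complements force
\[
 q\le d_D^+(u)\le2q-1,\qquad 1\le d_D^+(\{u,a\}),\ d_D^+(\{u,b\})\le2q-1.
\]
The three counts are therefore $2q-1$, $q$ and $q$. Since $a$ and $b$ are not adjacent, \eqref{eq:outdegree} gives
\[
 d_D^+(\{u,a,b\})=d_D^+(\{u,a\})+d_D^+(\{u,b\})-d_D^+(u)=1.
\]
But $h(\{u,a,b\})=q\ge2$, a contradiction.
\end{proof}

\paragraph{Local connectivity with an additive loss.}
One might still hope that, in a highly connected graph, a realization can keep half of each local edge-connectivity up to an additive loss depending only on $q$. This also fails for $q\ge2$. In $K_{2,N}$ with $N\ge2$, replace each edge by $M$ parallel edges, and let $u,w$ be the vertices of the class of size two. The graph is $2M$-edge-connected and has $NM$ edge-disjoint paths between $u$ and $w$. Prescribe the residue $M+\lfloor q/2\rfloor$ at each of the other $N$ vertices. In any realization, each of them has indegree or outdegree at most $M-\lfloor q/2\rfloor$. The maximum numbers of arc-disjoint paths from $u$ to $w$ and from $w$ to $u$ thus sum to at most $NM-N\lfloor q/2\rfloor$. The loss grows without bound as $N$ increases.

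\paragraph{A remaining case.}
The demands of Theorem~\ref{thm:demands} are both symmetric and crossing supermodular, while each example in Proposition~\ref{prop:counter} has only one of these properties. We do not know whether~\eqref{eq:demand-partition} is sufficient for every positive demand that has both.

\begin{thebibliography}{AGM+17}

\bibitem[ABD26]{ABD}
N. Alon, M. Buci\'c and J. Davies,
\emph{Hadwiger--Nelson problem for typical norms}, arXiv:2609.36220 (2026).

\bibitem[AGM+17]{AGMOS}
A. Asadpour, M. X. Goemans, A. M\k{a}dry, S. Oveis Gharan and A. Saberi,
\emph{An $O(\log n/\log\log n)$-approximation algorithm for the asymmetric traveling salesman problem},
Operations Research \textbf{65} (2017), 1043--1061.

\bibitem[Bun71]{Buneman}
P. Buneman, \emph{The recovery of trees from measures of dissimilarity},
in: Mathematics in the Archaeological and Historical Sciences, Edinburgh University Press, 1971, pp. 387--395.

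\bibitem[Fra80]{Frank80}
A. Frank, \emph{On the orientation of graphs},
Journal of Combinatorial Theory, Series B \textbf{28} (1980), 251--261.

\bibitem[Fra11]{FrankBook}
A. Frank, \emph{Connections in Combinatorial Optimization}, Oxford University Press, 2011.

\bibitem[FJS01]{FJS}
A. Frank, T. Jord\'an and Z. Szigeti, \emph{An orientation theorem with parity conditions},
Discrete Applied Mathematics \textbf{115} (2001), 37--47.

\bibitem[FK02]{FK}
A. Frank and Z. Kir\'aly, \emph{Graph orientations with edge-connection and parity constraints},
Combinatorica \textbf{22} (2002), 47--70.

\bibitem[GW95]{GW}
M. X. Goemans and D. P. Williamson, \emph{A general approximation technique for constrained forest problems},
SIAM Journal on Computing \textbf{24} (1995), 296--317.

\bibitem[Hak65]{Hakimi}
S. L. Hakimi, \emph{On the degrees of the vertices of a directed graph},
Journal of the Franklin Institute \textbf{279} (1965), 290--308.

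\bibitem[Has24]{Hasanvand}
M. Hasanvand, \emph{Modulo orientations with bounded out-degrees},
Discrete Mathematics \textbf{347} (2024), Article 113634.

\bibitem[Jaf26]{Jafari}
A. Jafari, \emph{The Modular Nash--Williams Theorem}, arXiv:2610.07034v4 (2026).

\bibitem[KV11]{KV}
E. R. Kov\'acs and L. A. V\'egh, \emph{The constructive characterization of $(k,\ell)$-edge-connected digraphs},
Combinatorica \textbf{31} (2011), 201--223.

\bibitem[LP16]{LP}
R. Lyons and Y. Peres, \emph{Probability on Trees and Networks}, Cambridge University Press, 2016.

\bibitem[Nas26]{Naserasr}
R. Naserasr, \emph{Jaeger conjecture and Jaeger--Zhang conjecture}, arXiv:2611.08862 (2026).

\bibitem[NW60]{NW}
C. St. J. A. Nash-Williams, \emph{On orientations, connectivity and odd-vertex-pairings in finite graphs},
Canadian Journal of Mathematics \textbf{12} (1960), 555--567.

\bibitem[NW61]{NWtrees}
C. St. J. A. Nash-Williams, \emph{Edge-disjoint spanning trees of finite graphs},
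Journal of the London Mathematical Society \textbf{36} (1961), 445--450.

\bibitem[Rob39]{Robbins}
H. E. Robbins, \emph{A theorem on graphs, with an application to a problem of traffic control},
American Mathematical Monthly \textbf{46} (1939), 281--283.

\bibitem[Tut61]{Tutte}
W. T. Tutte, \emph{On the problem of decomposing a graph into $n$ connected factors},
Journal of the London Mathematical Society \textbf{36} (1961), 221--230.

\end{thebibliography}
\end{document}
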